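# Global existence for a model quasi-linear wave-Klein-Gordon system in two space dimensions, with large wave data and non-decaying Klein-Gordon data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stingo proved global existence for a model quasi-linear wave-Klein-Gordon system in the plane when both components are small and decay at infinity. We show that the Klein-Gordon data need not decay at all and that the wave data need not be small. The solutions stay bounded at top order and scatter. We also determine exactly how much decay of the wave data is required: a non-decreasing radial weight $m$ suffices if and only if $\int_0^\infty m^{-2}<\infty$. When this integral diverges, generic data do not generate a global bounded solution, however fast the Klein-Gordon data decay.

## Introduction

We study the long-time behaviour of the system
$$\Box u=Q_0(v,\partial_1v),\qquad (\Box+1)v=Q_0(v,\partial_1u),\qquad (t,x)\in[0,\infty)\times\mathbb R^2, \tag{1}$$
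where $\Box=\partial_t^2-\Delta$ and $Q_0(f,h)=\partial_tf\,\partial_th-\nabla f\cdot\nabla h$. The real data $\mathbf u=(u_0,u_1)$ and $\mathbf v=(v_0,v_1)$ are given at $t=0$, and $u$ is considered modulo constants. Writing $f[t]=(f,\partial_tf)(t)$ and $\partial=(\partial_t,\nabla)$, we measure solutions by
$$\|(u,v)[t]\|_{\mathcal H^n}=\|\partial u(t)\|_{H^n}+\|\partial v(t)\|_{H^n}+\|v(t)\|_{H^n}.$$

Stingo [S] proved that (1) has a global solution if the data are small in $\mathcal H^n$, for $n$ large, and also in low-order norms with weight $|x|^2$. Her bound for the $\mathcal H^n$ norm grows like a small power of $t$. Ifrim and Stingo [IS] treated all strongly coupled null forms up to times $e^{c/\varepsilon}$, again with two weights, and announced a global version. For the same class Zhang [Z] obtained global existence and scattering for small compactly supported data. Semi-linear couplings with small weighted data are studied in [DMY, Ch]. For a single quadratic Klein-Gordon equation in the plane, no decay is needed if the non-linearity contains no derivatives [Sc], and any positive power weight suffices in the quasi-linear case [HY]. One large field is allowed in [CDLZ] for some semi-linear systems in three dimensions. In all these works on (1), both components are small and localized.

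Let $m,m':[0,\infty)\to[1,\infty)$ be non-decreasing. Set
$$\|\mathbf u\|_m=\sum_{|\beta|\le n}\|m(|x|)\partial_x^\beta(\nabla u_0,u_1)\|_{L^2},\qquad \|\mathbf v\|_{m'}=\sum_{|\beta|\le n}\|m'(|x|)\partial_x^\beta(v_0,\nabla v_0,v_1)\|_{L^2},$$
and let $\mathcal X(m,m')$ be the completion of the $C_0^\infty$ data for $\|\mathbf u\|_m+\|\mathbf v\|_{m'}$.

**Theorem 1.** *Let $n$ be a sufficiently large integer.*

*(i) Assume $\int_0^\infty m^{-2}dr<\infty$. For every $\mathbf u$ with $\|\mathbf u\|_m<\infty$ there is $\varepsilon>0$ such that, if $\|\mathbf v\|_{H^{n+1}\times H^n}\le\varepsilon$, then (1) has a unique global solution in $C^0([0,\infty);\mathcal H^n)$. It is bounded in $\mathcal H^n$ and scatters in $\mathcal H^{n-1}$.*

*(ii) Assume $\int_0^\infty m^{-2}dr=\infty$, and let $m'$ be arbitrary. The data for which (1) has a global classical solution bounded in $\mathcal H^n$ form a meagre subset of $\mathcal X(m,m')$.*

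For $m=\langle r\rangle^a$ the condition is $a>1/2$, and for $m=\langle r\rangle^{1/2}\log^b(e+r)$ it is $b>1/2$. Part (ii) applies to arbitrarily small data, so decay cannot be removed from both components. It does not decide whether the remaining solutions break down in finite time or grow indefinitely. We have not tried to optimize $n$.

The strategy is guided by the following mechanism. Along a light ray, the Klein-Gordon field rotates the amplitudes of a high-frequency packet $(u,v)$, while $w=\partial_1u$ dilates the second amplitude only. A very small Klein-Gordon field can make the rotation synchronize with the dilation. The packet then grows exponentially in the total variation of $w$ along the ray. This is proved in Chapter 4 and yields (ii).

For (i) we control the variation of $w$ along all causal curves and turn it into a ghost weight in the sense of Alinhac [Al]. The cubic terms in the weighted energy are removed by a normal form performed at the level of the energy, in the tradition of [Sh, HITW, S]. Since $v$ has no decay rate, the resulting quartic terms are estimated by a bilinear $L^2$ bound. We obtain it from an interaction Morawetz identity [CKSTT, PV]. The use of such identities for quasi-linear problems with non-localized data is due to Ifrim and Tataru [IT]. Finally, we show that the waves radiated by $v$ again have small causal variation.

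## Chapter 1. Main Theorem and Preliminary Results

### 1.1 Statement of the main theorem

**Notations.** Multi-indices are space-time ones, unless we write $\partial_x^\beta$, and $|\partial^{\le k}f|=\sum_{|\gamma|\le k}|\partial^\gamma f|$. Tensor indices $i,j\in\{0,1,2\}$ are raised with $\mathrm{diag}(1,-1,-1)$ and summed when repeated. The $P_\mu$, $\mu\in2^{\mathbb Z}$, are Littlewood-Paley projections in $x$. Implicit constants may depend on $n$. The letter $C_*$ denotes constants *independent of $n$*, which may change from line to line.

A *causal curve* is a curve $\Gamma(t)=(t,x(t))$, $t\in\mathbb R$, with $x$ 1-Lipschitz. We define
$$\mathcal V(h)=\sup_{\Gamma}\int_{\mathbb R}\Big|\frac d{dt}h(\Gamma(t))\Big|dt,\qquad \|\mathbf u\|_{\mathcal Z^n}=\|\partial u_L(0)\|_{H^n}+\sum_{|\gamma|\le2n/3}\mathcal V(\partial^\gamma\partial_1u_L),$$
where $u_L$ is the free wave with data $\mathbf u$. This norm is invariant under translations and under the free flow.

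**Theorem 1.1 (Main Theorem).** *For each sufficiently large integer $n$ there are $\varepsilon_0,C>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$.*

*(i) If*
$$\|\mathbf u\|_{\mathcal Z^n}+\|\mathbf v\|_{H^{n+1}\times H^n}\le\varepsilon, \tag{1.1}$$
*then (1) has a unique solution in $C^0([0,\infty);\mathcal H^n)$, and its norm is at most $C\varepsilon$. It scatters: its $\mathcal H^{n-1}$ distance to some solution of the linear system tends to $0$ as $t\to\infty$.*

*(ii) Let $\mathbf u^*$ belong to the closure of $C_0^\infty$ in $\mathcal Z^n$. There is $\varepsilon'>0$ such that, if $\|\mathbf u-\mathbf u^*\|_{\mathcal Z^n}+\|\mathbf v\|_{H^{n+1}\times H^n}\le\varepsilon'$, then the solution is global, scatters, and satisfies $\sup_t\|(u-u_L^*,v)[t]\|_{\mathcal H^n}\le C\varepsilon$.*

In Section 4.1 we check that this contains Theorem 1(i) and the main theorem of [S].

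To prove both parts at once, we subtract from $u$ a free wave $\bar u$ with $C_0^\infty$ data, possibly zero. The system becomes
$$\Box u=Q_0(v,\partial_1v),\qquad(\Box+1)v=Q_0(v,w),\qquad w=\partial_1u+\bar w. \tag{1.2}$$
Here $\bar w\in C^\infty(\mathbb R^{1+2})$ equals $\partial_1\bar u$ for $t\ge0$, and we assume
$$\sum_{|\gamma|\le2n}\Big(\mathcal V(\partial^\gamma\bar w)+\|\partial^\gamma\bar w\|_{L^\infty\cap L^4_tL^\infty_x}\Big)\le\varepsilon. \tag{1.3}$$
Let $n_1=\lfloor0.55n\rfloor$, $n_2=\lfloor0.6n\rfloor$, $n_3=\lfloor0.75n\rfloor$, and
$$W=|\partial^{\le n}\partial u|+|\partial^{\le n+1}v|,\qquad g=\big(\langle\cdot\rangle^{-3}*_x|\partial^{\le n_3}v|^2\big)^{1/2}.$$
Space-time norms and integrals are taken over $S_T=[0,T]\times\mathbb R^2$.

**Theorem 1.2 (Bootstrap Argument).** *For $n$ large there are $A>1$, which can be taken as large as we wish, and $\varepsilon_0>0$ with the following property. Let $\varepsilon\le\varepsilon_0$ and $\varepsilon_1=A\varepsilon$, and assume (1.1) and (1.3). Let $(u,v)$ solve (1.2) on $S_T$, lie in every $\mathcal H^k$, and satisfy*
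$$\begin{aligned}&\text{(a) }\|W\|_{L^\infty_tL^2_x}\le\varepsilon_1,&&\text{(b) }\|\partial^{\le n-10}v\|_{L^4}\le\varepsilon_1,\\ &\text{(c) }\|gW\|_{L^2}\le\varepsilon_1^2,&&\text{(d) }\|g^2\,\partial^{\le n_2}\partial w\|_{L^1}\le\varepsilon_1^2.\end{aligned} \tag{1.4}$$
*Then (1.4) holds with the right-hand sides divided by two.*

Until the end of Section 3.2 we assume these hypotheses, with $\varepsilon_1$ small. Constants do not depend on $A$, $\varepsilon$ or $T$. We may suppose $g>0$, since otherwise $v\equiv0$. The definition of $g$ and the local Sobolev inequality give
$$\begin{gathered}g(t,x)\lesssim\langle x-y\rangle^{3/2}g(t,y),\qquad|\partial^{\le n_3-2}v|\lesssim g\lesssim\varepsilon_1,\\ \|g\|_{L^4_tL^\infty_x}\lesssim\|g\|_{L^4}\lesssim\varepsilon_1,\qquad|\partial^{\le n-2}w|\lesssim\varepsilon_1.\end{gathered} \tag{1.5}$$

### 1.2 Preliminary results

Let $H=Q_0(v,\partial_1\,\cdot\,)$. The functions $u\pm v$ solve equations with principal parts $\Box\mp H$. Thus, while $|\partial v|$ is small, $(\partial u,\partial v,v)$ solves a symmetric hyperbolic system. By [K], for $n\ge4$ there is a unique local solution in $\mathcal H^n$. It depends continuously on the data on compact time intervals and keeps any additional Sobolev regularity. It continues as long as its $\mathcal H^4$ norm stays bounded and $|\partial v|$ stays small.

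We also use the Strichartz estimates [St, KT]
$$\|e^{it\langle D\rangle}f\|_{L^4(\mathbb R^{1+2})}\lesssim\|f\|_{H^{1/2}},\qquad\|e^{it|D|}f\|_{L^4_tL^\infty_x}\lesssim\|f\|_{H^1}. \tag{1.6}$$

#### 1.2.1 Ghost weights

Let $\chi(z)=ce^{-\langle z\rangle}$, $z\in\mathbb R^{1+2}$, have integral one. A *ghost weight* is a function $q=\chi*q_0$, where $q_0:\mathbb R^{1+2}\to[0,1]$ is measurable and non-decreasing along causal curves. Averages of translates of ghost weights are ghost weights.

For a covector field $Y=(Y_0,Y')$ we write $Y\prec K\,dq$ if
$$|Y_0+\theta\cdot Y'|\lesssim K(\partial_tq+\theta\cdot\nabla q)\quad\text{for all }|\theta|\le1.$$
We denote the stress-energy tensor and the flux density by
$$\mathbb T^i{}_j[V]=\partial^iV\partial_jV-\tfrac12\delta^i_j\big(Q_0(V,V)-V^2\big),\qquad e_q[V]=\mathbb T_{i0}[V]\,\partial^iq .$$

**Lemma 1.3.** *(i) A ghost weight satisfies $0\le\partial_tq\lesssim1$ and $d\partial^\gamma q\prec dq$ for each $\gamma$.*

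*(ii) Let $h$ be smooth and bounded together with its derivatives, and let $K=\sum_{|\gamma|\le4}\mathcal V(\partial^\gamma h)<\infty$. Then $dh\prec K\,dq$ for some ghost weight $q$.*

*(iii) If $Y\prec dq$, then*
$$|Y|\lesssim\partial_tq,\qquad\partial_tq\,V^2\lesssim e_q[V],\qquad|Y^i\partial_iV|^2\lesssim\partial_tq\;e_q[V],\qquad|Y^i\mathbb T_{ij}[V]|\lesssim e_q[V].$$

*(iv) If $q$ is a ghost weight, or $q=\arctan(t-s-|x-y|)$, then $\int\partial_tq\,|e^{it\langle D\rangle}f|^2\lesssim\|f\|_{H^1}^2$.*

*Proof.* (i) The distribution $(\partial_t+\theta\cdot\nabla)q_0$ is a positive measure, and $|\partial^\gamma\chi|\lesssim\chi$.

(ii) Let $h_1=(1-\Delta_{t,x})^2h$. Let $q_1(z)$ be the supremum of the variations of $h_1$ along causal curves ending at $z$. This function is lower semi-continuous, and $0\le q_1\lesssim K$. If $z'$ is in the causal future of $z$, then $|h_1(z')-h_1(z)|\le q_1(z')-q_1(z)$. Since $h=(8\pi)^{-1}e^{-|z|}*h_1$ and $e^{-|z|}\lesssim\chi$, we may take $q=(CK)^{-1}\chi*q_1$.

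(iii) For $Y$ real and $C$ large, each covector $C\,dq\pm Y$ is a sum of two covectors $sP$, with $s\ge0$, $P=(1,\omega)$ and $|\omega|=1$. For such $P$,
$$2P^i\mathbb T_{i0}=(\partial_tV-\omega\cdot\nabla V)^2+(\omega^\perp\cdot\nabla V)^2+V^2.$$
This controls $V^2$, $|P^i\partial_iV|^2$ and $|P^i\mathbb T_{ij}|$. Summing over the four covectors gives the claims.

(iv) For a free solution, $\frac d{dt}\int q\,\mathbb T_{00}\,dx=\int e_q\,dx$. Moreover $e_q[V]\ge\frac12\partial_tq\,V^2$ whenever $|\nabla q|\le\partial_tq$. ∎

**Lemma 1.4.** *Let $0\le\nu\lesssim1$ with $|\partial\nu|\lesssim\nu$. For $z\in\{u,v\}$ set $I_k=\sum_{|\gamma|=k}\int\nu|\partial^\gamma z|^2$. If $l<k\le n$, with $l\ge1$ when $z=u$, and $0<\theta\le1$, then*
$$I_k\le\theta I_{k+1}+C\theta^{l-k}(I_l+\varepsilon_1^2).$$

*Proof.* One integration by parts and (1.4a) give $I_k\lesssim I_{k-1}^{1/2}(I_k+I_{k+1})^{1/2}+\varepsilon_1^2$. This is the case $k=l+1$. For the induction step, insert the bound for $I_{k-1}$ with $\theta$ replaced by a small multiple of $\theta$. ∎

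#### 1.2.2 Pseudo-differential calculus with weights

Let $G$ be an integer power of $g$ times a positive function of $t$. We write $S\in\Sigma^r(G)$ if
$$S=\sum_{k\le2}s_k(t,x,D_x)\partial_t^k,\qquad|\partial^\gamma\partial_\xi^\beta s_k|\lesssim G\langle\xi\rangle^{r-k-|\beta|}\quad(|\beta|,|\gamma|\le d).$$
The symbol of $S$ is $\sum s_k(i\tau)^k$.

By (1.5), $g$ is a temperate weight for the metric $dx^2+\langle\xi\rangle^{-2}d\xi^2$, uniformly in $t$. The usual rules therefore hold [H1, §§18.5–18.6]:

- Under composition, orders add, while weights and principal symbols multiply.
- The formal adjoint has the conjugate principal symbol.
- If $s$ has order $0$ and weight $G$, then $\|g^{-l}s(t,x,D)f\|_{L^2_x}\lesssim\|g^{-l}Gf\|_{L^2_x}$ for $l=0,1$.

Each rule consumes finitely many derivatives of the symbols. We apply the rules a bounded number of times, to operators of bounded order. We fix an absolute constant $d$ large enough to cover these losses, and do not record them.

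**Lemma 1.5.** *Let $z\in\{u,v\}$.*

*(i) If $1\le|a|\le n+1+k$ with $0\le k\le2$, then $\partial^az=\sum_{|\beta|\le k}\partial_x^\beta F_\beta$ with $|F_\beta|\lesssim W$. Also $\|W(t)\|_{L^2}\lesssim\|(u,v)[t]\|_{\mathcal H^n}$.*

*(ii) If $S\in\Sigma^r(G)$, $r,l\in\{0,1\}$ and $1\le|a|\le n+1-r$, then $\|g^{-l}S\partial^az\|_{L^2_x}\lesssim\|g^{-l}GW\|_{L^2_x}$.*

*(iii) If the real operator $S\in\Sigma^1(g^2)$ has purely imaginary principal symbol and $1\le|a|,|b|\le n+1$, then $\big|\int S\partial^az\cdot\partial^bz\big|\lesssim\varepsilon_1^4$.*

*Proof.* (i) Substitute the equations repeatedly for $\partial_t^2u$ and $\partial_t^2v$. This writes $\partial^az$ as a sum of products of derivatives of $\bar w$ and of factors $\partial^{a_j}z_j$. Each factor contains at most one time derivative, $u$ is always differentiated, and $\sum(|a_j|-1)_+\le|a|-1$. All factors except the highest are bounded together with two derivatives. Moving up to $k$ space derivatives off the highest factor gives the claims.

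(ii) Apply (i) to each $\partial_t^k\partial^az$, and then the $L^2$ rule.

(iii) Call the integral $J(a,b)$, and write $\equiv$ for equality modulo $O(\varepsilon_1^4)$. If $|a|\le n$, then $J\equiv0$ by (ii) and (1.4c). The case $|b|\le n$ reduces to this one by an integration by parts.

Let $|a|=|b|=n+1$, and let $z_1,z_2$ be derivatives of $z$ of order $n$. We have $[\partial_i,S]\in\Sigma^1(g^2)$ and
$$\partial_i(Sz_1)\partial_jz_2-\partial_j(Sz_1)\partial_iz_2=\partial_i(Sz_1\,\partial_jz_2)-\partial_j(Sz_1\,\partial_iz_2).$$
So the derivatives can be exchanged one at a time, and $J(a,b)\equiv J(b,a)$. On the other hand $S+S^*\in\Sigma^0(g^2)$, which gives $J(a,b)\equiv-J(b,a)$. All boundary terms have the form $\int S'\partial^{a'}z\cdot S''\partial^{b'}z\,dx$, with $S'\in\Sigma^0(1)$, $S''\in\Sigma^0(g^2)$ and $|a'|,|b'|\le n+1$. They are $O(\varepsilon_1^4)$ by (ii). ∎

## Chapter 2. Energy Estimates

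### 2.1 Normal form for the wave equation and choice of the ghost weight

Set $\psi=(\partial_t+i|D|)u$ and $v_\pm=(\partial_t\pm i\langle D\rangle)v$. Then
$$(\partial_t-i|D|)\psi=\tfrac12\partial_1Q_0(v,v),\qquad(\partial_t\mp i\langle D\rangle)v_\pm=Q:=Q_0(v,w).$$
The first right-hand side has Fourier transform
$$\sum_{j_1,j_2=\pm}\int\xi_1a_{j_1j_2}(\xi,\eta)\,\hat v_{j_1}(\xi-\eta)\hat v_{j_2}(\eta)\,d\eta,$$
where the $a_{j_1j_2}$ are bounded with all their derivatives. Let $\mathcal B_{j_1j_2}$ be the bilinear operator with symbol
$$\frac{\xi_1a_{j_1j_2}}{i\Phi},\qquad\Phi=j_1\langle\xi-\eta\rangle+j_2\langle\eta\rangle-|\xi|.$$
Put $\mathcal B=\sum\mathcal B_{j_1j_2}(v_{j_1},v_{j_2})$ and $\psi^{NF}=\psi-\mathcal B$. Then
$$(\partial_t-i|D|)\psi^{NF}=F:=-\sum\big(\mathcal B_{j_1j_2}(Q,v_{j_2})+\mathcal B_{j_1j_2}(v_{j_1},Q)\big).$$

Let $E=\langle\xi\rangle+\langle\eta\rangle$. For equal signs, $|\Phi|\gtrsim E^{-1}$. For opposite signs, $|\Phi|\gtrsim|\xi|E^{-2}$ and $|\partial_\xi^\beta\partial_\eta^{\beta'}\Phi|\lesssim|\xi|^{1-|\beta|}E^{|\beta|}$. Hence, for $|\beta|\le4$ and $|\beta'|\le6$, the derivative $\partial_\xi^\beta\partial_\eta^{\beta'}$ of the symbol is $O(|\xi|^{-|\beta|}E^{C_*})$.

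Divide the symbol by a large even power of $\langle\xi-\eta\rangle\langle\eta\rangle$ and integrate by parts in its kernel. For $p$ homogeneous of degree zero and smooth on the circle, this gives
$$|P_\mu p(D)\mathcal B_{j_1j_2}(f,h)|(x)\lesssim\iint k_\mu(x-y)\langle y-z\rangle^{-6}|\partial_x^{\le C_*}f|(y)\,|\partial_x^{\le C_*}h|(z)\,dy\,dz. \tag{2.1}$$
Here $k_\mu=\mu^2\langle\mu\,\cdot\rangle^{-4}$ for $\mu\le1$, and $k_\mu=\mu^{-3}\langle\cdot\rangle^{-4}$ for $\mu>1$. The factors $\langle D\rangle$ in $v_\pm$ can be included in the symbol.

Since $\sum\mu k_\mu\lesssim\langle\cdot\rangle^{-3}$, Leibniz' rule and (2.1) give
$$|p(D)\mathcal B|\lesssim g^2\quad\text{for $p$ homogeneous of degree }1,\dots,n_2+1. \tag{2.2}$$
In the same way, using Bernstein's inequality from $L^{4/3}$ for the second bound,
$$\|P_\mu\mathcal B(0)\|_{L^1}\lesssim\langle\mu\rangle^{C_*-n}\varepsilon_1^2,\qquad\|\mathcal B(t)\|_{H^1}\lesssim\varepsilon_1\|g(t)\|_{L^4_x}\lesssim\varepsilon_1^2, \tag{2.3}$$
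$$\|P_\mu F\|_{L^1}\lesssim\langle\mu\rangle^{C_*-n_2}\varepsilon_1^2,\qquad\|P_\mu F\|_{L^2}\lesssim\langle\mu\rangle^{C_*-n}\varepsilon_1^3. \tag{2.4}$$
The first bound in (2.4) comes from (1.4d) and (1.5). For the second, put both factors $v$ in $L^4$ and $\partial w$ in $L^\infty$.

Let $K_\mu(t,\cdot)$ be the kernel of $e^{it|D|}D_1|D|^{-1}\tilde P_\mu$, where $\tilde P_\mu$ is a radial enlargement of $P_\mu$. In polar coordinates,
$$K_1(t,x)=\int_{\mathbb S^1}\omega_1\,\varphi(t+x\cdot\omega)\,d\omega,\qquad\varphi\in\mathcal S(\mathbb R).$$
The function $t+x\cdot\omega$ is monotone along causal curves. So by scaling
$$\mathcal V(\partial^\gamma K_\mu)\lesssim\mu^{2+|\gamma|}. \tag{2.5}$$
We also recall the stationary phase bound
$$|\partial^\gamma K_\mu|\lesssim\mu^{2+|\gamma|}\langle t\rangle^{-1/2}\langle t-|x|\rangle^{-2}\qquad(\mu\ge1,\ t\ge0). \tag{2.6}$$

Let $\mathcal W$ be the family formed by the $\partial^\gamma w$ with $|\gamma|\le n_1$ and the $\partial^\gamma\bar w$ with $|\gamma|\le n+1$. Set
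$$\Lambda(t)=\|\partial^{\le n_1}\partial w(t)\|_{L^\infty}+\|g(t)\|_{L^\infty},\qquad w_{\mu,\gamma}=(1_{t\ge0}\partial^\gamma K_\mu)*(1_{S_T}P_\mu F).$$

**Proposition 2.1.** *There is a ghost weight $q$ such that, on $S_T$,*
$$dw'=Y+O(g^2)\ \text{ with }\ Y\prec\varepsilon_1dq,\qquad\text{for each }w'\in\mathcal W, \tag{2.7}$$
$$|\partial^{\le n_2}\partial w|\lesssim\varepsilon_1\partial_tq+g^2+\sum_{\mu>1}\ \sum_{|\gamma|\le n_2+1}|w_{\mu,\gamma}|. \tag{2.8}$$
*Moreover,*
$$\|F\|_{L^1_tH^{n_1+2}}\lesssim\varepsilon_1^2,\qquad\|\partial u\|_{L^\infty_tL^2_x}\lesssim\varepsilon+\varepsilon_1^2,\qquad\|\Lambda\|_{L^4_t}\lesssim\varepsilon_1. \tag{2.9}$$

*Proof.* Let $1\le|\gamma|\le n_2+1$ and $p_\gamma(\xi)=(i|\xi|,i\xi)^\gamma\,\xi_1/|\xi|$. Since $\partial_t^2u=\Delta u+Q_0(v,\partial_1v)$, estimate (2.2) gives
$$\partial^\gamma\partial_1u=\operatorname{Re}p_\gamma(D)\psi+O(g^2)=\operatorname{Re}p_\gamma(D)\psi^{NF}+O(g^2).$$
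Together with (2.3), (2.4), Bernstein's inequality and (1.6), this proves (2.9).

By Duhamel's formula,
$$\partial^\gamma w=\partial^\gamma(\bar w+\partial_1u_L)+\sum_\mu\operatorname{Re}\big(w_{\mu,\gamma}-\partial^\gamma K_\mu(t)*_xP_\mu\mathcal B(0)\big)+O(g^2).$$
Lemma 1.3(ii) applies to the derivatives of $\bar w$ and $\partial_1u_L$, by (1.3) and (1.1). By (2.5) it also provides ghost weights $q_\mu$ with
$$d\partial^\gamma K_\mu\prec\mu^2\langle\mu\rangle^{|\gamma|+4}dq_\mu,\qquad|\gamma|\le n_2.$$
Convolve $q_\mu$ with $1_{S_T}|P_\mu F|$ and with $\delta_{t=0}|P_\mu\mathcal B(0)|$. After normalization the results are ghost weights, and they dominate the corresponding terms of the sum.

By (2.3) and (2.4), the domination constants add up to $O(\varepsilon_1^2)$ when $|\gamma|\le n_1$. They also do so when $|\gamma|\le n_2$, provided we omit the terms $w_{\mu,\cdot}$ with $\mu>1$. A convex combination of all these weights satisfies (2.7) and (2.8). ∎

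### 2.2 A normal form for the cubic terms

We fix this $q$ and set
$$\Theta_0=\varepsilon_1+\Big(\sum_{|\alpha|\le n}\int e_q[\partial^\alpha v]\Big)^{1/2}<\infty.$$
By Lemma 1.3(iii), (2.7) and (1.4c),
$$\|\partial w'\,\partial^\alpha v\|_{L^2}+\|Q_0(w',\partial^\alpha v)\|_{L^2}\lesssim\varepsilon_1\Theta_0\qquad(w'\in\mathcal W,\ |\alpha|\le n). \tag{2.10}$$

For $|\alpha|\le n$, write $(\Box+1)\partial^\alpha v=H\partial^\alpha u+R_\alpha$. The remainder $R_\alpha$ is a linear combination of terms of two types:

- (I) $Q_0(\partial^\beta v,\partial_1\partial^{\alpha-\beta}u)$, with $1\le|\beta|\le n/2$;
- (II) $Q_0(w',\partial^\beta v)$, with $\beta\le\alpha$ and $w',\partial w'\in\mathcal W$.

If $|\alpha|=n$, the only term with $\beta=\alpha$ is $Q_0(w,\partial^\alpha v)$. Terms of type (I) are $O(gW)$, so
$$\|R_\alpha\|_{L^2}\lesssim\varepsilon_1\Theta_0,\qquad\|R_\alpha\|_{L^\infty_tL^2_x}\lesssim\varepsilon_1^2. \tag{2.11}$$

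The classical exponential substitution for $Q_0$ removes the quadratic term from the Klein-Gordon equation:
$$\tilde v=e^{-w/2}v,\qquad(\Box+1)\tilde v=\tilde v\Big(\tfrac14Q_0(w,w)-\tfrac12\partial_1Q_0(v,\partial_1v)\Big). \tag{2.12}$$

Let $\Theta\ge\Theta_0$. A real function $c$ is *$\Theta$-admissible* if $|\partial^{\le d}c|\lesssim1$ and
$$\|\partial\partial^\gamma c\;\partial^\alpha v\|_{L^2}+\|Q_0(\partial^\gamma c,\partial^\alpha v)\|_{L^2}\lesssim\Theta\qquad(|\gamma|\le2,\ |\alpha|\le n).$$
Products of admissible functions are admissible. By Lemma 1.3 and (2.10), the functions $q$ and $\partial q$ are admissible, as are $\partial^\gamma w$ and $\partial^\gamma e^{w/2}$ for $|\gamma|\le n/2+2$.

**Proposition 2.2.** *Let $c$ be $\Theta$-admissible, $|\gamma|\le n/2+2$, $n/2\le|a|\le n+1$ and $1\le|b|\le n+1$. Then*
$$\Big|\int c\;\partial^\gamma v\;\partial^au\;\partial^bv\Big|\lesssim\varepsilon_1^2\Theta.$$

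*Proof.* **Step 1: reductions.** Write $v=e^{w/2}\tilde v$ in the first factor and absorb the derivatives of $e^{w/2}$ into $c$. We may then replace $\partial^\gamma v$ by $f=\partial^\gamma\tilde v$. By (1.5) and (2.12),
$$|\partial^{\le C_*}f|\lesssim g,\qquad|\partial^{\le C_*}(\Box+1)f|\lesssim g\Lambda^2. \tag{2.13}$$

Replacing $\partial_t^2$ by $\Delta$ in $\partial^au$ produces an error $O(gW)$, whose contribution is $O(\varepsilon_1^4)$. So we may suppose that $a$ contains at most one time derivative.

Let $\chi_0\in C_0^\infty(\{|\xi|<2\})$ be radial and equal to one on the unit ball. Split $\partial^au$ using $\chi_0(D)$, and extract $d+3$ space derivatives from the low-frequency part. It remains to bound
$$J=\int c\,f\,(\Pi U)\,V,\qquad U=\partial^au,\quad V=\partial^bv,\quad1\le|a|\le n+1,$$
where either $\Pi=1-\chi_0(D)$, or $\Pi=\chi_0(D)\partial_x^\beta$ with $|\beta|=d+3$.

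**Step 2: the normal form.** Let $(\sigma,\eta)$ and $(\tau,\xi)$ be the frequencies of $f$ and $U$. Put
$$p=\langle\eta\rangle^2-\sigma^2,\quad r=|\xi|^2-\tau^2,\quad\mathcal D=|\xi|^2+(\eta\cdot\xi^\perp)^2,\quad k=-\frac{\sigma\tau+\eta\cdot\xi}{2\mathcal D}.$$
On the product $fU$, the operator $\Box+1$ has symbol $p+r+2(\eta\cdot\xi-\sigma\tau)$. Since $\mathcal D=\langle\eta\rangle^2|\xi|^2-(\eta\cdot\xi)^2$,
$$\big(p+r+2(\eta\cdot\xi-\sigma\tau)\big)k=1+p\Big(k-\frac{|\xi|^2}{\mathcal D}\Big)+r\Big(k-\frac{\sigma^2}{\mathcal D}\Big). \tag{2.14}$$

As a multiplier in $\eta$, the factor $|\xi|^2/\mathcal D$ maps $f$ to
$$f^\xi(t,x)=\frac12\int_{\mathbb R}e^{-|s|}f\big(t,x+s\xi^\perp/|\xi|\big)\,ds.$$
So $k\Pi$ corresponds to the real operator $\mathcal K$ with symbol
$$\frac i{2|\xi|^2}\,(\tau\partial_t+\xi\cdot\nabla)f^\xi\;\Pi(\xi),$$
and (2.14) becomes
$$f\,\Pi U=(\Box+1)\mathcal KU-\mathcal K_1U-(\mathcal K+\mathcal K_2)\Box U. \tag{2.15}$$
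By (1.5) and (2.13),
$$\mathcal K\in\Sigma^{-1}(g),\qquad\mathcal K_1\in\Sigma^0(g\Lambda^2),\qquad\mathcal K_2\in\Sigma^{-2}(g).$$
The factor $\Pi$ removes the singularity at $\xi=0$. The principal symbol of $\mathcal K$ is purely imaginary; for the second choice of $\Pi$ it is zero.

**Step 3: the last two terms of (2.15).** By Lemma 1.5(ii), the term $\mathcal K_1U$ contributes at most
$$C\varepsilon_1\int_0^T\Lambda^2\|gW\|_{L^2_x}\,dt\lesssim\varepsilon_1^5.$$
Next, $\Box U-H\partial^av$ is a sum of terms $S\partial^{a'}v$, with $S\in\Sigma^1(g)$ and $1\le|a'|\le n+1$. The operators $c(\mathcal K+\mathcal K_2)S$ and $c\mathcal K_2H$ lie in $\Sigma^0(g^2)$, so they contribute $O(\varepsilon_1^4)$. The remaining integral is $\int c\mathcal KH\partial^av\cdot\partial^bv$. Since $H$ has real principal symbol, Lemma 1.5(iii) bounds it by $C\varepsilon_1^4$.

**Step 4: the first term of (2.15).** Let $Z=\mathcal KU$. By Lemma 1.5(ii),
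$$\|\partial^{\le1}Z\|_{L^2\cap L^\infty_tL^2_x}\lesssim\varepsilon_1^2.$$
Green's formula gives
$$\int cV\,(\Box+1)Z=\int Z\,(\Box+1)(cV)+O(\varepsilon_1^3),$$
where Lemma 1.5(i) is used for the boundary term containing $\partial_tV$.

Write $V=\partial_iV'$ with $V'=\partial^{b'}v$. Then
$$\begin{aligned}(\Box+1)(cV)={}&cH\partial^bu+\partial_i\big(V'\Box c+2Q_0(c,V')+cR_{b'}\big)+\partial_1\big(cQ_0(\partial_iv,\partial^{b'}u)\big)\\&-V'\partial_i\Box c-2Q_0(\partial_ic,V')-R_{b'}\partial_ic+O(gW).\end{aligned}$$
By admissibility and (2.11), the two brackets and the second line are $O(\Theta)$ in $L^2$ and $O(\varepsilon_1)$ in $L^\infty_tL^2_x$. After moving $\partial_i$ and $\partial_1$ onto $Z$, they contribute $O(\varepsilon_1^2\Theta)$. Finally,
$$\int Z\,cH\partial^bu=\int H^*c\mathcal K\partial^au\cdot\partial^bu+O(\varepsilon_1^4),$$
and Lemma 1.5(iii) applies once more. ∎

### 2.3 The energy inequality

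**Proposition 2.3.** *Let $|\alpha|=n$, $U=\partial^\alpha u$, $V=\partial^\alpha v$ and $X=X^j\partial_j$. Suppose that $X^j$, $y_u$, $y_v$ and their first derivatives are $\Theta$-admissible. Then*
$$\Big|\int\Box U\,(X+y_u)U+(\Box+1)V\,(X+y_v)V\Big|\lesssim\varepsilon_1\Theta_0\Theta.$$

*Proof.* All boundary terms below are $O(\varepsilon_1^3)$.

Write $H=h^{ij}\partial_i\partial_j$, with $h^{ij}$ symmetric and linear in $\partial v$. We have
$$HV\,\partial_lU+HU\,\partial_lV=h^{ij}\big[\partial_i(\partial_jV\partial_lU+\partial_jU\partial_lV)-\partial_l(\partial_iU\partial_jV)\big].$$
After one integration by parts, $\int HV\,XU+HU\,XV$ is therefore a sum of integrals covered by Proposition 2.2. The same is true of $\int y_uU\,HV$ and $\int y_vV\,HU$. That proposition applies directly to the remaining terms of $\Box U$ and to the terms of type (I).

For type (II), Lemma 1.3(iii) and (2.7) give
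$$\int|V|\,|Q_0(w',\partial^\beta v)|\lesssim\varepsilon_1\Theta_0^2\qquad(w'\in\mathcal W,\ |\beta|\le n). \tag{2.16}$$
This handles the products with $y_vV$. When $|\beta|<n$ it also handles the products with $XV$, once $X$ is integrated by parts.

The last term is
$$Q_0(w,V)\,XV=\mathbb T_{ij}[V]\,\partial^iw\,X^j+\tfrac12(Xw)\big(\partial^i(V\partial_iV)-V\,HU-VR_\alpha\big).$$
The tensor term has integral $O(\varepsilon_1\Theta_0^2)$, by Lemma 1.3(iii) and (2.7). Integrating the divergence by parts produces $X^jV\,Q_0(\partial_jw,V)$ and $(\partial_jw\,V)\,Q_0(X^j,V)$. The first is covered by (2.16), and the second by (2.10) and admissibility. The term with $R_\alpha$ is covered by (2.10) and (2.11). After an integration by parts in $x_1$, Proposition 2.2 applies to $\int(Xw)V\,HU$. ∎

**Corollary 2.4.** *We have $\Theta_0\lesssim\varepsilon_1$ and*
$$\sum_{|\alpha|=n}\|\partial\partial^\alpha(u,v)\|_{L^\infty_tL^2_x}^2\lesssim\varepsilon^2+\varepsilon_1^3. \tag{2.17}$$

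*Proof.* Take $X=(2-q)\partial_t$ and $y_u=y_v=0$. Then
$$\frac d{dt}\int(2-q)\mathbb T_{00}[V]\,dx+\int e_q[V]\,dx=\int(\Box+1)V\,XV\,dx.$$
The analogous massless identity holds for $U$, again with a non-negative flux. Apply Proposition 2.3 on each $[0,t]\subset[0,T]$. It shows that the left side of (2.17) and $\sum_{|\alpha|=n}\int e_q[\partial^\alpha v]$ are both $O(\varepsilon^2+\varepsilon_1\Theta_0^2)$.

The same identity for $v$, together with (1.4d), gives $\int e_q[v]\lesssim\varepsilon_1^2$. In the notation of Lemma 1.4 with $\nu=\partial_tq$, we thus control $I_0$ and $I_n$, and hence every intermediate $I_k$. For $|\alpha|<n$ we have $e_q[\partial^\alpha v]\lesssim\nu|\partial^{\le n}v|^2$. Therefore $\Theta_0^2\lesssim\varepsilon_1^2+\varepsilon_1\Theta_0^2$, and both claims follow. ∎

### 2.4 An interaction Morawetz estimate

**Proposition 2.5.** *For every $\phi_0$, we have $\|W\,e^{it\langle D\rangle}\phi_0\|_{L^2}\lesssim\varepsilon_1\|\phi_0\|_{H^{C_*}}$.*

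*Proof.* Fix $\eta_0\in\mathbb R^2$. Set $\lambda=\langle\eta_0\rangle$, $\kappa=(2\lambda^2)^{-1}$ and $\delta=c_0\kappa$, where $c_0$ is a small absolute constant. The region $\langle\eta\rangle\sim\lambda$ is covered by $O(\lambda^6)$ balls of radius comparable to $\delta$. So it is enough to prove
$$\|W\phi\|_{L^2}\lesssim\lambda^{C_*}\varepsilon_1,\qquad\phi=e^{it\langle D\rangle}\phi_0,$$
when $\phi_0$ is a Schwartz function with $\|\phi_0\|_{L^2}=1$ and spectrum in $|\eta-\eta_0|\le\delta$.

**Step 1: the multiplier.** Let $\rho=|\phi|^2$ and $M_k=\langle\delta\,\cdot\rangle^{-k}*_x\rho\le1$. Given a symbol $r(\xi,\eta)$ that is bounded with its derivatives for $|\xi|\le4$, define $\rho_r$ by
$$\hat\rho_r(\xi)=(2\pi)^{-2}\int r(\xi,\eta)\,\hat\phi(\eta+\xi/2)\,\overline{\hat\phi(\eta-\xi/2)}\,d\eta.$$
Inserting frequency cut-offs at scale $\delta$ and using Cauchy-Schwarz gives $|\rho_r|\lesssim\delta^2\langle\delta\,\cdot\rangle^{-6}*\rho$. Hence
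$$\rho\lesssim M_3,\qquad\langle\delta\,\cdot\rangle^{-k}*|\rho_r|\lesssim M_k\quad(0\le k\le3). \tag{2.18}$$
A time derivative multiplies $r$ by $i\Omega$, where $\Omega=\langle\eta+\xi/2\rangle-\langle\eta-\xi/2\rangle$ is smooth and odd in $\xi$. Thus $\partial_t\rho_r$ is a spatial divergence of functions of the same kind.

The function $a(x)=\langle x\rangle-\frac12\log\langle x\rangle$ satisfies $|\partial_x^\beta a|\lesssim\langle x\rangle^{1-|\beta|}$ and $\nabla^2a\ge\frac12\langle x\rangle^{-2}I$. Set $\Psi=\delta^{-2}a(\delta\,\cdot)*\rho$. By (2.18),
$$\begin{gathered}|\partial\Psi|\lesssim\delta^{-1},\qquad|\partial^\gamma\Psi|\lesssim M_1\ \ (|\gamma|\ge2),\\ |\Box^2\Psi|\lesssim\delta^2M_3,\qquad|\partial^\gamma M_k|\lesssim\delta^{|\gamma|}M_k\ \ (k\le3).\end{gathered} \tag{2.19}$$

For $\zeta=(\zeta^0,\zeta')\in\mathbb R^{1+2}$, let $\ell(\eta)=\zeta'+\zeta^0\eta/\langle\eta\rangle$. The symbol
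$$(\zeta^0\Omega+\zeta'\cdot\xi)^2-\big(\xi\cdot\ell(\eta+\xi/2)\big)\big(\xi\cdot\ell(\eta-\xi/2)\big)$$
is even in $\xi$ and has no constant or quadratic part. It therefore vanishes to fourth order at $\xi=0$. It follows that
$$\begin{aligned}\zeta^i\zeta^j\partial_i\partial_j\Psi&=\sum_{k,l=1}^2(\partial_k\partial_la)(\delta\,\cdot)*\big(\ell_k(D)\phi\,\overline{\ell_l(D)\phi}\big)+O(\delta^2M_3|\zeta|^2)\\&\ge\tfrac12\langle\delta\,\cdot\rangle^{-2}*|\ell(D)\phi|^2-C\delta^2M_3|\zeta|^2.\end{aligned}$$
On the spectrum of $\phi$ we have $\ell-\ell(\eta_0)=O(\delta|\zeta|)$. The kernel estimate used for (2.18) then gives
$$\langle\delta\,\cdot\rangle^{-2}*|\ell(D)\phi|^2\ge M_2\big(\tfrac12|\ell(\eta_0)|^2-C\delta^2|\zeta|^2\big)_+.$$
Since $|\eta_0|/\langle\eta_0\rangle\le1-\kappa$,
$$|\ell(\eta_0)|^2\ge\kappa|\zeta'|^2-\kappa(1-\kappa)(\zeta^0)^2=\tfrac{\kappa^2}2|\zeta|^2-8\kappa'\zeta^i\zeta_i,\qquad\kappa'=\tfrac\kappa8\big(1-\tfrac\kappa2\big).$$
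Consequently, if $c_0$ is small and $M_3\le\nu\le2M_2$,
$$\zeta^i\zeta^j\partial_i\partial_j\Psi+\kappa'\nu\,\zeta^i\zeta_i\ge\tfrac{\kappa^2}{32}\,\nu|\zeta|^2. \tag{2.20}$$

**Step 2: the identity.** Take $\nu_u=M_3$ and $\nu_v=M_3+M_1^2$. Both are allowed in (2.20), because $M_1^2\le M_2$. Let $I_k^u$ and $I_k^v$ be the corresponding integrals of Lemma 1.4, and set
$$X^j=\partial^j\Psi,\qquad y_u=\tfrac12\Box\Psi+\kappa'\nu_u,\qquad y_v=\tfrac12\Box\Psi+\kappa'\nu_v.$$
By (2.19), $|\Box y_u|\lesssim\delta^2\nu_u$ and $|\Box y_v|\lesssim\delta^2\nu_v$. Also $\delta X$, $\delta y_u$ and $\delta y_v$ satisfy the hypotheses of Proposition 2.3 with
$$\Theta=\Theta_0+\Big(\sum_{k\le n+1}I_k^v\Big)^{1/2}.$$

For a mass $\mathfrak m\in\{0,1\}$ and $y=\frac12\Box\Psi+\kappa'\nu$, we have, modulo a divergence,
$$(\Box+\mathfrak m)z\,(X+y)z=-\partial^iz\,\partial^jz\,\partial_i\partial_j\Psi-\kappa'\nu\,Q_0(z,z)+\big(\kappa'\mathfrak m\nu+\tfrac12\Box y\big)z^2.$$
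Apply this to $\partial^\alpha u$ and $\partial^\alpha v$, $|\alpha|=n$. The boundary terms are $O(\delta^{-1}\varepsilon_1^2)$. By (2.20), Proposition 2.3 and Corollary 2.4,
$$\kappa^2(I^u_{n+1}+I^v_{n+1})\lesssim\kappa^2I_n^u+I_n^v+\delta^{-1}\varepsilon_1^2(1+\Theta). \tag{2.21}$$

**Step 3: lower-order terms.** The Hardy-Littlewood-Sobolev inequality gives
$$\|M_1\|_{L^4_x}\lesssim\delta^{-1}\|\rho\|_{L^{4/3}_x}\le\delta^{-1}\|\phi\|_{L^4_x}.$$
So $\|\nu_v\|_{L^2}\lesssim\lambda^{C_*}$ by (1.6), and (1.4b) yields
$$I_k^v\lesssim\lambda^{C_*}\varepsilon_1^2\qquad(k\le n-10).$$

For the wave component we use the transversality estimate
$$\|\phi\,e^{it|D|}f\|_{L^2}\lesssim\lambda\|f\|_{L^2}.$$
It follows from Plancherel and Cauchy-Schwarz. Indeed, on $|\eta-\eta_0|\le1$ the convex function $\eta\mapsto\langle\eta\rangle+|\xi-\eta|$ has gradient of size $\gtrsim\lambda^{-2}$, and its level curves have length $O(1)$.

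Apply this estimate to the translates of $\phi$ and to Duhamel's formula for $\psi^{NF}$, using (2.9). The contribution of $\mathcal B$ is bounded in $L^4$ by (2.3). We obtain $I_1^u\lesssim\lambda^{C_*}\varepsilon_1^2$.

Now use Lemma 1.4 in (2.21). For $I_n^u$ take $l=1$ and $\theta$ a small constant. For $I_n^v$ take $l=n-10$ and $\theta$ a small multiple of $\kappa^2$. With these choices, the powers of $\lambda$ that are lost do not depend on $n$. The same lemma gives $\Theta^2\lesssim I^v_{n+1}+\lambda^{C_*}\varepsilon_1^2$.

Hence $I^u_{n+1}+I^v_{n+1}\lesssim\lambda^{C_*}\varepsilon_1^2$, and the intermediate orders satisfy the same bound. Since $\rho\lesssim M_3$, the proof is complete. ∎

## Chapter 3. Space-Time Estimates

### 3.1 Propagation of the estimates on the Klein-Gordon component

Let $\pi_\gamma(t)=e^{-it\langle D\rangle}(\partial_t+i\langle D\rangle)\partial^\gamma\tilde v$, so that
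$$\partial^\gamma\tilde v=\operatorname{Im}\langle D\rangle^{-1}e^{it\langle D\rangle}\pi_\gamma,\qquad\partial_t\pi_\gamma=e^{-it\langle D\rangle}\partial^\gamma(\Box+1)\tilde v.$$

**Lemma 3.1.** *There is an absolutely continuous measure $\vartheta$ on $[0,T]$, of mass $O(1)$, such that for $|\gamma|\le n-5$,*
$$\|\pi_\gamma(t')-\pi_\gamma(t)\|_{H^{n-5-|\gamma|}}\lesssim\varepsilon_1^3\,\vartheta([t,t'])^{2/3}.$$

*Proof.* Set
$$h=|\partial^{\le n_1}\partial w|,\qquad F_0=gW+\sum_{|a|+|b|\le n-4}|\partial^av|\,|\partial^b\partial w|.$$
Then $\|F_0\|_{L^2}\lesssim\varepsilon_1^2$. Indeed, (2.10) applies when $|b|\le n_1$, and to the part coming from $\bar w$. The other terms are $O(gW)$. By (2.12),
$$|\partial^{\le n-4}(\Box+1)\tilde v|\lesssim(h+g)F_0.$$
Define
$$d\vartheta=\varepsilon_1^{-4}\big(\|F_0\|_{L^2_x}^2+\Lambda^4+\|g\|_{L^4_x}^4\big)dt.$$

Let $\phi=e^{it\langle D\rangle}\phi_0$ with $\|\phi_0\|_{H^1}=1$. Since $h\lesssim\varepsilon_1\partial_tq+g^2$, Lemma 1.3(iv) and (1.6) give $\int h|\phi|^2\lesssim\varepsilon_1$. On a time interval $I$, Hölder's inequality then gives
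$$\int_{I\times\mathbb R^2}h^2|\phi|^2\le\Big(\int h|\phi|^2\Big)^{2/3}\Big(\int_I\Lambda^4dt\Big)^{1/3}\lesssim\varepsilon_1^2\vartheta(I)^{1/3}.$$
Also $\int_{I\times\mathbb R^2}g^2|\phi|^2\lesssim\varepsilon_1^2\vartheta(I)^{1/2}$. Hence
$$\int_{I\times\mathbb R^2}(h+g)F_0|\phi|\lesssim\varepsilon_1^3\vartheta(I)^{2/3},$$
and the lemma follows by duality. ∎

Because $2/3>1/2$, the dyadic argument of Christ and Kiselev [CK] transfers even $L^2$ estimates from free waves to $v$.

**Corollary 3.2.** *Let $p\in\{2,4\}$ and $s\ge0$. Suppose that a function $b$ satisfies $\|b\,e^{it\langle D\rangle}\phi_0\|_{L^p}\le K\|\phi_0\|_{H^s}$ for all $\phi_0$. Then, uniformly in $y\in\mathbb R^2$,*
$$\|b(t,x)\,\partial^\gamma v(t,x-y)\|_{L^p}\lesssim K(\varepsilon+\varepsilon_1^3)\qquad(|\gamma|\le n-5-s).$$

*Proof.* Since $|\partial^{\le k}v|\lesssim|\partial^{\le k}\tilde v|$ for $k\le n-5$, it is enough to treat $\tilde v$. Take nested partitions of $[0,T]$ into $2^k$ intervals of equal $\vartheta$-measure. Let $\pi^k$ be the step function obtained by freezing $\pi_\gamma$ at the left endpoints.

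Then $\pi^k\to\pi_\gamma$ uniformly in $H^s$, and $\|\pi^0\|_{H^s}\lesssim\varepsilon$. The difference $\pi^{k+1}-\pi^k$ has $2^{k+1}$ steps, each of norm $O(\varepsilon_1^32^{-2k/3})$. Its contribution is $O(K\varepsilon_1^32^{k/p-2k/3})$, which is summable. ∎

We apply the corollary to (1.6), to Proposition 2.5 and to Lemma 1.3(iv). In the last two cases we square and integrate against $\langle y\rangle^{-3}dy$. This gives
$$\|\partial^{\le n-10}v\|_{L^4}\lesssim\varepsilon+\varepsilon_1^3,\qquad\|gW\|_{L^2}\lesssim\varepsilon_1(\varepsilon+\varepsilon_1^3), \tag{3.1}$$
$$\int\partial_tq\,g^2+\sup_{s,y}\int\langle t-s-|x-y|\rangle^{-2}g^2\lesssim\varepsilon_1^2. \tag{3.2}$$
Lemma 3.1 and (2.9) bound the $\mathcal H^0$ norm by $C(\varepsilon+\varepsilon_1^2)$. With (2.17) and Lemma 1.5(i), we get
$$\|W\|_{L^\infty_tL^2_x}\lesssim\varepsilon+\varepsilon_1^{3/2}. \tag{3.3}$$

### 3.2 Propagation of the estimate on the wave component

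**Proposition 3.3.** *We have $\|g^2\,\partial^{\le n_2}\partial w\|_{L^1}\lesssim\varepsilon_1^3$.*

*Proof.* The first two terms of (2.8) are handled by (3.2) and (1.5).

For $\mu>1$, split the convolution defining $w_{\mu,\gamma}$ according to whether the time lag exceeds $R=\mu^{n/5}$. For large lags use (2.6) and (3.2). For small lags use the unitarity of $e^{it|D|}$ and $\|g^2\|_{L^2}\lesssim\varepsilon_1^2$. By (2.4),
$$\begin{aligned}\int g^2|w_{\mu,\gamma}|&\lesssim\varepsilon_1^2\Big(\mu^{n_2+3}R^{-1/2}\|P_\mu F\|_{L^1}+\mu^{n_2+1}R\,\|P_\mu F\|_{L^2}\Big)\\&\lesssim\varepsilon_1^4\big(\mu^{C_*-n/10}+\mu^{C_*-n/5}\big).\end{aligned}$$
This is summable when $n$ is large. ∎

### 3.3 Proof of the main theorems

*Proof of Theorem 1.2.* All the requirements on $n$ compare a fixed fraction of $n$ with an absolute constant, so they hold for $n$ large. Use (3.1), (3.3) and Proposition 3.3. Choose first $A$ large, and then $\varepsilon_0$ small. ∎

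*Proof of Theorem 1.1.* Consider (1.2) under assumptions (1.1) and (1.3). Mollifying the data does not increase the norms in (1.1). For the mollified data, Theorem 1.2 and the local theory give global solutions satisfying (1.4) for all $T$.

By continuous dependence, the solution with the original data is global too. Estimates (1.4) and (2.10), with $\Theta_0$ replaced by $\varepsilon_1$, pass to the limit. They are all that the proofs of (2.9) and Lemma 3.1 require.

Consequently $e^{-it|D|}\psi^{NF}$ and $\pi_0$ converge in $L^2$ as $t\to\infty$. The functions $\Lambda$ and $\|\partial^{\le1}\bar w(t)\|_{L^\infty}$ are Lipschitz and belong to $L^4_t$, so they tend to zero. Interpolation with the $L^2$ bounds gives $\|\partial^{\le1}w(t)\|_{L^\infty}+\|g(t)\|_{L^4}\to0$. Thus $\mathcal B(t)\to0$ in $L^2$, and $(v-\tilde v)[t]\to0$ in $H^1\times L^2$. This proves scattering in $\mathcal H^0$, and in $\mathcal H^{n-1}$ by interpolation. Taking $\bar w=0$ gives (i).

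For (ii), choose a free wave $\bar u$ with $C_0^\infty$ data such that $\|\mathbf u^*-\bar u[0]\|_{\mathcal Z^n}\le\varepsilon/4$. With $r=|x|$, any derivative $h$ of $\partial_1\bar u$ satisfies, for $t\ge1$, the classical bounds [H2, §6.2]
$$|h|\lesssim t^{-1/2},\qquad|\partial h|\lesssim t^{-1/2}\langle t-r\rangle^{-3/2},\qquad\big|\nabla h+\tfrac xr\partial_th\big|\lesssim t^{-3/2}.$$
The constants depend on $\bar u$. Along a causal curve, $t-r$ is non-decreasing and
$$\tfrac d{dt}h=(1-\dot r)\,\partial_th+\dot x\cdot\big(\nabla h+\tfrac xr\partial_th\big).$$
Let $\chi_1$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. It follows that $\bar w=\chi_1(t/T_0)\partial_1\bar u$ satisfies (1.3) for $T_0$ large. Fix such a $T_0$.

The pair $(u_L^*,0)$ solves (1). As $\varepsilon'\to0$, the solution $(u,v)$ therefore exists on $[0,T_0]$ and tends to $(u_L^*,0)$ in $\mathcal H^n$. In particular $Q_0(v,\partial_1v)\to0$ in $L^1([0,T_0];W^{n-1,1})$. Duhamel's formula and (2.5) then give $\|(u-u_L^*)[T_0]\|_{\mathcal Z^n}\to0$.

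So $(u-\bar u,v)[T_0]$ satisfies (1.1) when $\varepsilon'$ is small. We conclude by applying the first part of the proof with initial time $T_0$. ∎

## Chapter 4. The Optimal Decay Condition

### 4.1 Sufficiency

**Lemma 4.1.** *If the free wave $h$ has data $(h_0,h_1)$ supported in $|x|\le R$, with $R\ge1$, then*
$$\mathcal V(h)\lesssim R^{1/2}E,\qquad E=\|h_0\|_{H^2}+\|h_1\|_{H^1}.$$

*Proof.* In polar coordinates,
$$h=\operatorname{Re}\int_{\mathbb S^1}f_\omega(t+x\cdot\omega)\,d\omega,\qquad\widehat{f_\omega'}(r)=c\,1_{r>0}\,r\,(r\hat h_0-i\hat h_1)(r\omega).$$
In $L^2(dr\,d\omega)$, the function $\widehat{f'_\omega}$ has norm $O(E)$ and its $r$-derivative has norm $O(RE)$. For the latter, use $|\hat h_1|\lesssim RE$ when $r\le1$. Since $t+x\cdot\omega$ is monotone along causal curves,
$$\mathcal V(h)\le\int\|f_\omega'\|_{L^1}d\omega\lesssim\int\big(R^{1/2}\|f'_\omega\|_{L^2}+R^{-1/2}\|sf'_\omega(s)\|_{L^2}\big)d\omega\lesssim R^{1/2}E.\qquad∎$$

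Let $A_1=\{|x|\le2\}$ and $A_R=\{R/2\le|x|\le2R\}$ for dyadic $R\ge2$. A partition of unity gives
$$\|\mathbf u\|_{\mathcal Z^n}\lesssim\|(\nabla u_0,u_1)\|_{H^n}+\sum_RR^{1/2}\big\|\partial_x^{\le2n/3+2}(\nabla u_0,u_1)\big\|_{L^2(A_R)}. \tag{4.1}$$
The last sum is a norm of Agmon-Hörmander type [AH].

Data with finite right-hand side are limits of $C_0^\infty$ data in that norm. To see this, subtract from $u_0$ its mean on $A_R$, multiply both data by $\chi_0(x/R)$, use Poincaré's inequality, and mollify.

*Proof of Theorem 1(i).* By Cauchy-Schwarz, the right side of (4.1) is at most $C\big(1+\int m^{-2}\big)^{1/2}\|\mathbf u\|_m$. Apply Theorem 1.1(ii) with $\mathbf u^*=\mathbf u$. ∎

*Remark.* The hypotheses of [S] imply $\|(\nabla u_0,u_1)\|_{L^2(A_R)}\lesssim\varepsilon R^{-2}$. Interpolating with the $H^n$ bound, the $R$-th term in (4.1) is $O(\varepsilon R^{-1/10})$. So Theorem 1.1(i) contains the main theorem of [S].

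### 4.2 Amplification along a light ray

Let $\bar u$ be a free wave with $C_0^\infty$ data. Fix $x_0\in\mathbb R^2$ and $T>0$, and set
$$L=\partial_t+\partial_1,\qquad\Gamma(t)=(t,x_0+te_1),\qquad\beta(t)=L\partial_1\bar u(\Gamma(t)),\qquad G=\int_0^T\max(\beta,0)\,dt.$$
Let $P=\Box+1-Q_0(\,\cdot\,,\partial_1\bar u)$.

**Lemma 4.2.** *The functions $\bar v\circ\Gamma$, where $P\bar v=0$ and $\bar v[0]\in C_0^\infty$, are dense in $C^1([0,T])$.*

*Proof.* Take a continuous linear form vanishing on these functions, and push it forward by $\Gamma$ to a distribution $\ell$ on $\mathbb R^{1+2}$. By finite speed of propagation, $\ell$ annihilates every smooth solution of $P\bar v=0$.

By duality, the forward and backward solutions of $P^*z=\ell$ coincide. So $z$ is supported in the intersection of the future of $\Gamma(0)$ with the past of $\Gamma(T)$. This intersection is the segment $\Gamma([0,T])$.

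In the coordinates $(t,y)$, with $y=x-x_0-te_1$, we can therefore write $z$ as a finite sum $\sum z_\alpha(t)\,\partial_y^\alpha\delta(y)$. In these coordinates, $P^*$ equals $-\partial_{y_2}^2$ plus terms of order at most one in $y$. If $z\ne0$, then $P^*z$ contains a derivative of $\delta(y)$ of order at least two, whereas $\ell$ contains none. Hence $z=0$ and $\ell=0$. ∎

**Proposition 4.3.** *Let $\eta>0$. For large $N$ there are $C_0^\infty$ data $\mathbf v^N=\mathbf v_1^N+\mathbf v_2^N$, supported in a fixed compact set, with the following properties.*

1. *$\mathbf v_1^N\to0$ in $H^{n+1}\times H^n$.*
2. *$\mathbf v_2^N$ is supported in $|x-x_0|\le1$ and has norm at most $C_n\eta$ in that space.*
3. *The solution of (1) with data $(\bar u[0],\mathbf v^N)$ exists on $[0,T]$, with $\partial v=O(N^{-1})$ and*
$$\liminf_{N\to\infty}\|\partial_1^n\partial_t(u,v)(T)\|_{L^2(|x-x_0-Te_1|\le1)}\ge\tfrac14\eta\,e^{G/2}.$$

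*Proof.* **Step 1: the amplitudes.** Given a solution of $P\bar v=0$, consider the transport system
$$La=\tfrac12(L\bar v)\,b,\qquad Lb=-\tfrac12(L\bar v)\,a+\tfrac12(L\partial_1\bar u)\,b,\qquad(a,b)|_{t=0}=(0,b_0). \tag{4.2}$$
On $\Gamma$, put $\sigma=\frac12L\bar v$ and $(a,b)=r(\sin\theta,\cos\theta)$. Then
$$\dot r=\tfrac12\beta r\cos^2\theta,\qquad\dot\theta=\sigma-\tfrac12\beta\sin\theta\cos\theta.$$
Choose a smooth $\theta$ with $\theta(0)=0$ and $\int_0^T\beta\cos^2\theta\,dt>G-1$, and define $\sigma$ by the second equation. Then $r(T)>\frac12e^{G/2}r(0)$.

This strict inequality survives small uniform perturbations of the coefficients. By Lemma 4.2, it therefore holds for some $\bar v$ with $C_0^\infty$ data, on $\Gamma$ and on all nearby parallel rays. Take $b_0\in C_0^\infty$ supported close enough to $x_0$, with $\|b_0\|_{L^2}=\eta$. Then
$$\|(a,b)(T)\|_{L^2}\ge\tfrac12\eta\,e^{G/2}. \tag{4.3}$$

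**Step 2: geometric optics.** From now on, constants may depend on everything except $N$.

Let $\mathbf v_1^N=N^{-1}\bar v[0]$. The pair $(\bar u,N^{-1}\bar v)$ solves (1) up to an error $O(N^{-2})$ in every Sobolev norm. By the standard energy estimate, the exact solution $(u^0,v^0)$ with the same data exists on $[0,T]$ and equals $(\bar u,N^{-1}\bar v)+O(N^{-2})$ in every $\mathcal H^k$.

Set
$$(U^{\rm app},V^{\rm app})=N^{-n-1}\operatorname{Re}\big((ia,b)\,e^{iN(x_1-t)}\big),\qquad\mathbf v_2^N=V^{\rm app}[0].$$
Properties 1 and 2 hold for large $N$. Since $\mathbf v^N\to0$ in $H^n\times H^{n-1}$, the solution $(u,v)$ exists on $[0,T]$ and is bounded in $\mathcal H^{n-1}$. The difference $(U,V)=(u-u^0,v-v^0)$ solves
$$\begin{aligned}\Box U&=Q_0(v,\partial_1V)+Q_0(V,\partial_1v^0),\\(\Box+1)V&=Q_0(v,\partial_1U)+Q_0(V,\partial_1u^0).\end{aligned} \tag{4.4}$$
This linear system satisfies an $\mathcal H^0$ energy estimate that is uniform in $N$. So $(U,V)=O(N^{-n})$ in $\mathcal H^0$. By interpolation, $\partial v=N^{-1}\partial\bar v+O(N^{-2})$ in $L^\infty$.

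Insert $(U^{\rm app},V^{\rm app})$ into (4.4). The terms of size $N^{-n}$ cancel by (4.2), leaving an error $O(N^{-n-1})$ in $L^2$. The initial error has the same size. Hence
$$\partial_t(U,V)(T)=N^{-n}\operatorname{Re}\big((a,-ib)\,e^{iN(x_1-T)}\big)+O_{L^2}(N^{-n-1}).$$
Pair $\partial_1^n\partial_t(u,v)(T)$ with $(a,ib)\,e^{-iN(x_1-T)}$ and integrate by parts $n$ times. The modulus of the pairing tends to $\frac12\|(a,b)(T)\|_{L^2}^2$. Property 3 now follows from (4.3). ∎

### 4.3 Necessity

**Lemma 4.4.** *Assume $\int m^{-2}=\infty$, and fix $x_0$ and $\eta>0$. Then $G$ can be made arbitrarily large by a suitable choice of $T$ and of $\bar u[0]\in C_0^\infty$ with $\|\bar u[0]\|_m\le\eta$.*

*Proof.* Let $h\ne0$ be a real Schwartz function with spectrum in $[-1,1]$, and put $h_R(t)=R^{-1/2}e^{2it}h(t/R)$. Let $\chi_2\in C_0^\infty((-\frac12,\frac12))$ have integral one, and define
$$\hat f_R(\xi)=-2\pi\,\frac{\hat h_R(|\xi|+\xi_1)\,\chi_2(\xi_2)}{\xi_1|\xi|}.$$
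This function is supported in a fixed compact subset of $\{\xi_1>0\}$. The change of variables $\xi\mapsto(|\xi|+\xi_1,\xi_2)$ shows that
$$\|f_R\|_{H^{n+1}}\lesssim1,\qquad\big(L\partial_1e^{it|D|}f_R\big)(t,te_1)=h_R(t).$$

For large dyadic $R\ge|x_0|$, multiply the data of $\operatorname{Re}e^{it|D|}f_R(\cdot-x_0)$ by $\chi_0((x-x_0)/5R)$. Call the resulting free wave $u_R$. The cut-off does not change the wave near $\Gamma([0,2R])$. Since $h$ is analytic, it does not vanish identically on $[1,2]$. Therefore
$$\|u_R[0]\|_m\lesssim m(11R),\qquad\int_R^{2R}|L\partial_1u_R(\Gamma(t))|\,dt\gtrsim R^{1/2}.$$

Take a finite set of such $R$, and let $T$ be twice the largest. Put
$$\Sigma=\sum_RR\,m(11R)^{-2},\qquad\bar u=\sum_R\pm R^{1/2}m(11R)^{-2}u_R,$$
with independent random signs. By orthogonality, $\mathbb E\|\bar u[0]\|_m\lesssim\Sigma^{1/2}$. By Jensen's inequality on each interval $[R,2R]$, $\mathbb E\int_0^T|\beta|\gtrsim\Sigma$. So some choice of signs gives
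$$\int_0^T|\beta|\,dt\gtrsim\Sigma^{1/2}\|\bar u[0]\|_m>0.$$
Rescale $\bar u$ so that $\|\bar u[0]\|_m=\eta$. Then
$$G\ge\tfrac12\int_0^T|\beta|\,dt-\|\partial_1\bar u\|_{L^\infty}\ge\eta\,(c\,\Sigma^{1/2}-C).$$
Since $m$ is non-decreasing and $\int m^{-2}=\infty$, the sum $\Sigma$ can be made arbitrarily large. ∎

*Proof of Theorem 1(ii).* Let $\mathcal G_k\subset\mathcal X(m,m')$ be the set of data having a global $C^2$ solution with $\sup_t\|(u,v)[t]\|_{\mathcal H^n}\le k$. The equations bound the low-order time derivatives of these solutions. So $\mathcal G_k$ is closed, by Ascoli's theorem and weak compactness. It remains to show that it has empty interior.

Suppose that $\mathcal G_k$ contains a ball. We may take its centre in $C_0^\infty$, supported in $|x|\le r_0$. Let $x_0=(r_0+3)e_1$. The data of Lemma 4.4 and Proposition 4.3 satisfy
$$\|\bar u[0]\|_m+\|\mathbf v^N\|_{m'}\le\big(1+C_n'\,m'(r_0+4)\big)\eta+o(1)\qquad(N\to\infty).$$
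Fix $\eta$ so small that the main term is less than the radius of the ball. Then choose $\bar u$ and $T$ such that $\frac14\eta\,e^{G/2}>k$.

For large $N$, the sum of the centre and $(\bar u[0],\mathbf v^N)$ belongs to $\mathcal G_k$. Let $(u',v')$ be a corresponding solution. On $x_1>r_0$, its data agree with those of the solution $(u,v)$ of Proposition 4.3.

The difference of the two solutions satisfies a system of the form (4.4), whose principal part involves only $\partial v=O(N^{-1})$. Its speed of propagation is $1+O(N^{-1})$. For large $N$ the two solutions therefore agree in the region $x_1>r_0+t+1$, $0\le t\le T$. At time $T$ this region contains the ball $|x-x_0-Te_1|\le1$.

Proposition 4.3 now gives $\|(u',v')[T]\|_{\mathcal H^n}>k$ for large $N$, which is a contradiction. Hence $\bigcup_k\mathcal G_k$ is meagre. ∎
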